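# Spin correlations and stability of the 2D Ising model with long-range correlated disorder beyond two loops

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the 2D Ising model with Gaussian bond disorder whose correlations fall off as $r^{-a}$, and expand in $\delta=2-a$. Representing the disorder by many Ashkin–Teller models makes the theory local, and exactly solvable cases then fix most of its perturbation series. We obtain the renormalization group functions to three loops and the exponents $\eta_N$ of all moments of the spin-spin correlation function through order $\delta^3$. In particular, $\eta_2=1/(4-a)+O(\delta^4)$. For the averaged correlation function we find $\eta=\frac14-\frac{1+8\ln2}{256}(\delta^4-\delta^5)+O(\delta^6)$, so the cubic correction reported earlier is absent. The two-loop stability threshold $a\approx0.995$ is shown to depend on the renormalization scheme.

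## I. Introduction

Uncorrelated bond disorder is marginally irrelevant in the 2D Ising model and produces only logarithmic corrections [1–3]. Correlated disorder can change the exponents. Weinrib and Halperin [4] showed that correlations decaying as $r^{-a}$ are relevant for $a<2/\nu_{\rm pure}$, which here means $\delta=2-a>0$. They predicted a long-range (LR) fixed point (FP) with $\nu=2/a$, a relation later argued to hold to all orders [5]. At this FP the moments of the spin-spin correlation function $G(r)$ decay as
$$\overline{G(r)^N}\sim r^{-\eta_N},\qquad \eta\equiv\eta_1 .$$

Following a one-loop study [6], Dudka, Fedorenko, Blavatska and Holovatch [7] renormalized the 2D problem to two loops in the fermionic representation. They found $\nu=2/a+O(\delta^3)$ and $\eta_2=\frac12-\frac\delta4+O(\delta^2)$, and estimated that the FP is stable for $0.995<a<2$. Chippari, Picco and Santachiara simulated the model [8] and extended the two-loop analysis to Potts models and non-Gaussian disorder [9]. Lecce, Picco and Santachiara [10] then reported $\eta=\frac14-\frac{\delta^3}{32}+O(\delta^4)$. General moments have been studied for uncorrelated disorder [3,11], but to our knowledge not at the LR FP.

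Here we go beyond these orders. For fixed $N$ we derive
$$\eta_N=\frac N4-\frac{N(N-1)\,\delta}{4(2+\delta)}+\frac{\ln2}{8}N(N-1)(N-2)\,\delta^2\Big[1-\Big(\frac32+(N-2)\ln2\Big)\delta\Big]+O(\delta^4).\tag{1}$$
All the displayed corrections vanish at $N=1$, in disagreement with Ref. [10]. The first two nonzero corrections are
$$\eta=\frac14-\frac{1+8\ln 2}{256}\,(\delta^4-\delta^5)+O(\delta^6).\tag{2}$$
We also obtain the stability exponents to three loops. As in Refs. [7,9,10], all statements concern the replica-symmetric perturbation series.

Section II gives the local formulation and Sec. III its renormalization. The FP is analyzed in Sec. IV, and Eqs. (1) and (2) are derived in Sec. V. Section VI compares the results with earlier work. The Appendices contain the integrals and two independent checks.

## II. Model

The critical Ising model is a free Majorana fermion $(\psi,\bar\psi)$ with energy operator $\varepsilon=i\psi\bar\psi$, normalized by $\langle\varepsilon(x)\varepsilon(0)\rangle=|x|^{-2}$. We write $\int_x=\int d^2x/2\pi$. Disorder enters through the weight $\exp\int_x m\varepsilon$, where $m$ is Gaussian with covariance $Y|x|^{-a}$ plus a short-range part. All cutoffs are rotation invariant.

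We embed this problem in a family of coupled Ising models, called colors, with weight
$$\exp\Big(\frac12\sum_{i,j}\Lambda_{ij}\int_x\varepsilon_i\varepsilon_j\Big),\qquad \Lambda_{ij}=\Lambda_{ji},\quad\Lambda_{ii}=0 .\tag{3}$$
The family is closed under renormalization. The symmetries $(\psi_i,\bar\psi_i)\to-(\psi_i,\bar\psi_i)$ exclude other marginal interactions, and reversing all the $\psi_i$ at fixed $\bar\psi_i$ excludes mass terms.

Two colors with $\Lambda_{12}=z$ form the Ashkin–Teller (AT) model, for which we use the following exact results [12]. The coupling $z$ is exactly marginal. There is a function $K(z)=1-z+\dots$ such that the scaling dimensions are
$$[\varepsilon_1+\varepsilon_2]=K(z),\quad[\varepsilon_1-\varepsilon_2]=K(-z)=\frac1{K(z)},\quad[\sigma_1]=\frac18,\quad[\sigma_1\sigma_2]=\frac{K(z)}4,\tag{4}$$
where $\sigma_i$ is the spin of color $i$.

Now take a bath of $M$ independent AT pairs with
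$$K(z)=a/2=1-\kappa,\qquad\kappa\equiv\delta/2 .$$
The field $m=h(2M)^{-1/2}\sum_{k\in\rm bath}\varepsilon_k$ has covariance proportional to $h^2|x|^{-a}$. Its cumulant of order $2p$ is $O(M^{1-p})$, so it becomes Gaussian as $M\to\infty$. Auxiliary critical models have been used before to generate correlated disorder [8,9,13]. The advantage of the present choice is that the disorder and the replicas become colors of one model.

The replicated problem is thus Eq. (3) with $n$ replicas $\alpha,\beta$, bath colors $k$, and
$$\Lambda_{\alpha\beta}=\lambda\ \ (\alpha\ne\beta),\qquad\Lambda_{\alpha k}=\frac h{\sqrt{2M}},\qquad\Lambda_{kk'}=z\ \text{ within a pair},\tag{5}$$
in the limit $n\to0$, $M\to\infty$. Here $\lambda$ is the short-range coupling and $Y=h^2$. Any effect of the replicas on the bath carries a factor $n$ and drops out.

## III. Renormalization of the model

Let $l$ be the logarithm of the length scale and $\beta_{ij}=d\Lambda_{ij}/dl$. By the linked-cluster expansion, $\beta_{ij}$ is a sum over connected graphs. Each edge is a factor $\Lambda$, internal vertices are summed freely over colors, and the coefficients do not depend on the number of colors.

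Covariance under $\varepsilon_k\to-\varepsilon_k$ requires $i$ and $j$ to have odd degree and all other vertices to have even degree. Every graph can therefore be traced as a single walk from $i$ to $j$. Set $d_i=(\Lambda^2)_{ii}$ and $t_i=(\Lambda^3)_{ii}$, and let $\Lambda_{ij}^p$ denote a power of a matrix element. The walks of at most four steps give
$$\begin{aligned}\beta_{ij}={}&(\Lambda^2)_{ij}+B_1(\Lambda^3)_{ij}+B_2\Lambda_{ij}(d_i+d_j)+B_3\Lambda_{ij}^3\\&+A_1(\Lambda^4)_{ij}+A_2\Lambda_{ij}(t_i+t_j)+A_3\Lambda_{ij}^2(\Lambda^2)_{ij}+A_4(d_i+d_j)(\Lambda^2)_{ij}\\&+A_5\sum_k\Lambda_{ik}d_k\Lambda_{kj}+A_6\sum_k\big(\Lambda_{ik}^3\Lambda_{kj}+\Lambda_{ik}\Lambda_{kj}^3\big)+O(\Lambda^5).\end{aligned}\tag{6}$$
We determine the coefficients in four steps.

*(i) Choice of scheme.* A cubic redefinition $\Lambda\to\Lambda+f$ changes the quartic terms by $df/dl-\Lambda f-f\Lambda$, where the derivative is taken along the one-loop flow. There are three possibilities:

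- $f_{ij}=(\Lambda^3)_{ij}$ shifts $(A_1,A_2,A_4,A_5)$ by $(1,1,-1,-1)$.
- $f_{ij}=\Lambda_{ij}(d_i+d_j)$ shifts $(A_2,A_5)$ by $(2,-2)$.
- $f_{ij}=\Lambda_{ij}^3$ shifts $(A_3,A_6)$ by $(3,-1)$.

We use them to set $A_1=A_2=A_3=0$.

*(ii) AT constraints.* Join two AT pairs with couplings $z$ and $z'$ by four equal infinitesimal couplings. The eigenvalue of this perturbation is $2-K(z)-K(z')$, which has no mixed terms. Equation (6) gives the mixed terms $B_1zz'+A_4zz'(z+z')$. Hence $B_1=A_4=0$ and
$$1-K(z)=z+B_2z^2+(A_5+A_6)z^3+O(z^4).\tag{7}$$
The identity $K(z)K(-z)=1$ gives $B_2=-\frac12$. Marginality of $z$ gives $2B_2+B_3=0$, so $B_3=1$.

*(iii) A two-point function.* In Appendix A we compute the energy correlator of one color to first order in $Y$. Matching it to Eq. (6) gives $A_5=-\frac12$.

*(iv) The Gross–Neveu limit.* For $n$ colors with equal couplings, Eq. (3) is the $O(n)$ Gross–Neveu model. In our normalization its minimal-subtraction beta function and mass anomalous dimension are [14]
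$$\frac{dg}{dl}=(n-2)\Big[g^2-g^3-\frac{n-7}4g^4\Big],\qquad\gamma_m=(n-1)\Big[g-\frac{g^2}2-\frac{2n-3}4g^3\Big].\tag{8}$$
At $n=2$ we have $\gamma_m=1-K$. The drift of $K$ to first order in $n-2$ is unchanged by reparametrizations that are regular at $n=2$. With $x=1-K$, Eq. (8) gives
$$\lim_{n\to2}\frac1{n-2}\frac{dx}{dl}=x^2-x^3+\frac14x^4+O(x^5).$$
In Eq. (6), $\beta/(n-2)$ tends to $\lambda^2-\lambda^3+(A_5+2A_6)\lambda^4$. Combined with Eq. (7), this makes the coefficient of $x^4$ equal to $2A_5+3A_6-\frac34$. Therefore $A_6=\frac23$.

The three-loop result is
$$\begin{aligned}\beta_{ij}={}&(\Lambda^2)_{ij}-\frac12\Lambda_{ij}(d_i+d_j)+\Lambda_{ij}^3\\&-\frac12\sum_k\Lambda_{ik}d_k\Lambda_{kj}+\frac23\sum_k\big(\Lambda_{ik}^3\Lambda_{kj}+\Lambda_{ik}\Lambda_{kj}^3\big),\end{aligned}\tag{9}$$
and in this scheme $K(z)=e^{-z}+O(z^4)$.

Step (iv) used only one number from Eq. (8), so the rest provides a check. The shifts in (i) lead to the equivalent scheme $(A_2,A_3,A_5,A_6)=(\frac14,\frac12,-\frac34,\frac12)$. There the three-loop terms of the two brackets in Eq. (8) are $(A_5+2A_2)(n-1)+A_3+2A_6$ and $A_5(n-1)+A_2(n-2)+A_6$. Both agree with Eq. (8) for every $n$, which confirms step (iii).

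## IV. Fixed point, its stability and scaling behavior

For the couplings (5) we have $d_\alpha=Y-\lambda^2$, $d_k=z^2$ and $(\Lambda^2)_{\alpha\beta}=Y-2\lambda^2$. Counting $\lambda\sim\kappa$ and $Y\sim\kappa^2$, Eq. (9) becomes
$$\begin{aligned}\beta_\lambda&=(1-\lambda)(Y-2\lambda^2)+\Big(\lambda^2-\frac{\kappa^2}2\Big)Y-\frac{11}3\lambda^4,\\\beta_Y&=2Y(\kappa-\gamma),\qquad\gamma=\lambda+\frac12(1-\lambda)(Y-\lambda^2)+\frac23\lambda^3 .\end{aligned}\tag{10}$$

A single bath pair is coupled with infinitesimal strength. Its coupling therefore has eigenvalue $2-K(z)-[\varepsilon]$, which identifies $[\varepsilon]=1+\gamma$. At a FP with $Y\neq0$ this eigenvalue vanishes, and the relation $\nu=2/a$ of Refs. [4,5] is recovered at every order.

The LR FP is
$$\lambda^*=\ln(1+\kappa)+O(\kappa^4),\qquad Y^*=2\lambda^{*2}+\frac83\lambda^{*4}+O(\kappa^5).\tag{11}$$
We omit the asterisk from now on. The stability matrix $\partial(\beta_\lambda,\beta_Y)/\partial(\lambda,Y)$ at the FP is
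$$\mathcal M=\begin{pmatrix}-4\lambda+4\lambda^2-\frac{32}3\lambda^3&\ 1-\lambda+\frac12\lambda^2\\[2pt]-4\lambda^2\big(1-\lambda+\frac{23}6\lambda^2\big)&\ -2\lambda^2+2\lambda^3\end{pmatrix}.$$
Its invariants are
$$\operatorname{tr}\mathcal M=-2\delta+\delta^2-\frac32\delta^3+O(\delta^4),\qquad\det\mathcal M=\delta^2-\frac12\delta^3+\frac9{16}\delta^4+O(\delta^5).\tag{12}$$
The eigenvalues are therefore
$$\omega_\pm=-\delta+\frac{\delta^2}2-\frac{3\delta^3}4+O(\delta^4)\ \pm\ i\sqrt{\frac{\delta^3}2}\,\Big[1-\frac{19}{16}\delta+O(\delta^2)\Big].\tag{13}$$
The first two real terms and the leading imaginary term agree with Refs. [7,9]. The remaining two terms require three loops.

The threshold $a\approx0.995$ of Ref. [7] was obtained by solving the truncated two-loop equations without re-expanding in $\delta$. The same procedure in our scheme gives $Y=2\lambda^2$, $\kappa=\lambda+\lambda^2/2$, and
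$$\operatorname{tr}\mathcal M=-2\lambda(2-\lambda),\qquad\det\mathcal M=4\lambda^2(1-\lambda^2).$$
This FP is stable throughout $0<a<2$, so the threshold depends on the scheme. The scheme-independent polynomials in Eq. (12) have no zero at $\delta>0$ either.

## V. Spin-spin correlations at criticality

We have $\eta_N=2X_N$, where $X_N$ is the dimension of $\sigma_1\cdots\sigma_N$. Place the theory on the cylinder $w=\tau+i\theta$ of circumference $2\pi$. Let $E_N$ be the ground-state energy, with the bulk term subtracted, when $N$ colors are in the spin sector. We call these colors twisted. The gap $E_N-E_0$ is a graph series in the running couplings, and at a FP it equals $X_N$ [15].

For an untwisted color, $\langle\varepsilon\rangle=0$ and $\langle\varepsilon(w)\varepsilon(0)\rangle=\rho\equiv(2\cosh\tau-2\cos\theta)^{-1}$. For a twisted color, $\langle\varepsilon\rangle=\frac12$ and the fermion propagator is $S=\frac12\coth\frac w2$, so
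$$\langle\varepsilon(w)\varepsilon(0)\rangle=|S|^2=\rho+\Delta,\qquad\Delta=\tfrac14+\Delta_c,\quad\Delta_c=\rho\,(\cos\theta-1).$$

A bilocal weight $\exp(\frac12\iint f\,\varepsilon_1\varepsilon_1)$ shifts $E_1-E_0$ by $-\frac12\{f\}$ at first order, where $\{f\}=\int_wf\Delta$. Let $\Pi$ be the renormalized kernel $\rho$ and $\Pi^j$ its $j$-fold convolution. Appendix B gives
$$\begin{gathered}J(\kappa)\equiv\{\rho^{1-\kappa}\}=\frac\kappa8+\frac{\kappa^2}4+O(\kappa^3),\\\{\Pi\}=0,\qquad\{\Pi^2\}=\frac18,\qquad\{\Pi^3\}=\frac38-\frac{\ln2}4.\end{gathered}\tag{14}$$

### A. The averaged correlation function

For $N=1$ every vertex has even degree. The term $d_1$ is absent because $\{\Pi\}=0$. Thus
$$E_1-E_0=\frac18+u_0t_1+u_1(\Lambda^4)_{11}+u_2\sum_k\Lambda_{1k}^2d_k+u_3d_1^2+u_4\sum_k\Lambda_{1k}^4+O(\Lambda^5).\tag{15}$$

*Rings.* A ring through $j$ other distinct colors acts on color 1 with kernel $\Pi^j$. Therefore
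$$u_0=-\frac12\{\Pi^2\}=-\frac1{16},\qquad u_1=-\frac12\{\Pi^3\}=-\frac3{16}+\frac{\ln2}8 .$$

*A weakly attached AT pair.* Couple color 1 to both members of an AT pair with strength $h/\sqrt2$. At order $h^2$ the kernel is $h^2[1+O(z^2)]\rho^{1-\kappa}$, with $\kappa=z-z^2/2+\dots$. The normalization has no term linear in $z$, because Eq. (B2) already reproduces the ring terms $\Pi+z\Pi^2$. Comparing $u_0z+(u_1+u_2)z^2$ with $-J/2$ gives
$$u_1+u_2=-\frac3{32}.$$

*Three colors.* The three-color model is supersymmetric, with supercurrent $\psi_1\psi_2\psi_3$ [16]. This holds for arbitrary couplings, since each $\varepsilon_i\varepsilon_j$ is the top component of the multiplet containing the third energy operator.

When only color 1 is twisted, the supercurrent is periodic and the supercharge is conserved. The supercharge is odd under $(\psi_2,\bar\psi_2)\to-(\psi_2,\bar\psi_2)$, whereas the two lowest states, the spin and disorder states of color 1, are even. It therefore annihilates them, and $E_1=0$. This is the familiar vanishing of the Ramond ground-state energy of the supersymmetric sine-Gordon model [17].

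It follows that for three colors Eq. (15) equals $-E_0$, which is symmetric under permutations of the colors. Equating the coefficients of $\Lambda_{12}^2\Lambda_{13}^2$ and $\Lambda_{12}^2\Lambda_{23}^2$ gives
$$2(u_1+u_3)=u_1+u_2 .$$
Appendix C confirms this relation without using supersymmetry.

*Two colors.* On the AT line $[\sigma_1]=\frac18$, so $u_1+u_2+u_3+u_4=0$. Altogether,
$$u_2=\frac3{32}-\frac{\ln2}8,\qquad u_3=\frac9{64}-\frac{\ln2}8,\qquad u_4=-\frac3{64}+\frac{\ln2}8 .\tag{16}$$

We now evaluate Eq. (15) at the FP. There the off-diagonal entries of $\Lambda^2$ are $O(\lambda^3)$, and all $d_i$ equal $\lambda^2$ at leading order. The graphs multiplying $u_1$, $u_2$ and $u_3$ therefore all equal $\lambda^4$. The condition $\sum_k\Lambda_{1k}\beta_{1k}=0$ gives $t_1=\lambda^4-\sum_k\Lambda_{1k}^4+O(\lambda^5)$. Hence
$$X_1=\frac18+(u_0-u_4)\Big(\lambda^4-\sum_k\Lambda_{1k}^4\Big)+O(\lambda^5),\qquad u_0-u_4=-\frac{1+8\ln2}{64}.\tag{17}$$
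For Gaussian disorder, $\sum_k\Lambda_{1k}^4=(n-1)\lambda^4\to-\lambda^4$.

*Absence of a $\lambda^5$ term.* On the plane, consider the effective exponent $-\frac12\,d\ln\langle\sigma_1(R)\sigma_1(0)\rangle/dl$ with $l=\ln R$. It is another graph series in the running couplings, and it also equals $X_1$ at a FP.

Its part quadratic in the $\Lambda_{1k}$ comes from one insertion of the bilocal kernel $\langle\phi(r)\phi(0)\rangle=\mathcal Y/r^2$. Here $\phi=\sum_k\Lambda_{1k}\varepsilon_k$, and the average is taken without color 1. For $\mathcal Y=r^s$, scaling gives a contribution $\chi(s)R^s$. At $s=0$ the only divergence of the integral is the logarithm from both energy operators approaching the same spin. So $\chi$ is regular at $s=0$, with $\chi(0)=-J(0)/2=0$.

At each order of perturbation theory $\mathcal Y$ is a polynomial in $\ln r$. The quadratic part is therefore $\chi(\partial_l)\mathcal Y$, which is the $l$-derivative of a graph series. We subtract this derivative, taken along the full flow. This does not change the value at a FP, and it leaves only terms at least quartic in the $\Lambda_{1k}$. Through fifth order these are
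$$d_1^2,\qquad\sum_k\Lambda_{1k}^4,\qquad d_1t_1,\qquad\sum_k\Lambda_{1k}^3(\Lambda^2)_{k1}.$$
By Eq. (11), $d_1=\lambda^2+O(\lambda^4)$. The four graphs thus equal $\lambda^4$, $-\lambda^4$, $0$ and $0$, up to $O(\lambda^6)$. No $\lambda^5$ term occurs, and
$$\eta=\frac14-\frac{1+8\ln2}{16}\,\ln^4\!\Big(1+\frac\delta2\Big)+O(\delta^6).\tag{18}$$
Expanding the logarithm gives Eq. (2).

### B. The second moment

In a graph with at most three edges, every freely summed untwisted vertex has degree two. Through third order, $X_2$ therefore depends only on the entries of $\Lambda$, $\Lambda^2$ and $\Lambda^3$ between the two twisted colors. At the LR FP these are, up to $O(\lambda^4)$,
$$\Lambda_{12}=\lambda,\quad(\Lambda^2)_{11}=\lambda^2,\quad(\Lambda^2)_{12}=0,\quad(\Lambda^3)_{11}=0,\quad(\Lambda^3)_{12}=\lambda^3.\tag{19}$$
An isolated AT pair with coupling $\lambda$ has the same values. By Eq. (4), $X_2=K(\lambda)/4+O(\lambda^4)$. Since $K(\lambda)=e^{-\lambda}=1/(1+\kappa)$ to this accuracy,
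$$\eta_2=\frac1{2+\delta}+O(\delta^4)=\frac12-\frac\delta4+\frac{\delta^2}8-\frac{\delta^3}{16}+O(\delta^4).\tag{20}$$
The linear term is the result of Ref. [7].

### C. Arbitrary moments

In the linked-cluster expansion, a vertex of degree $j$ carries the $j$th cumulant of $\varepsilon$. Write each cumulant as its untwisted value plus a difference that is present only for the $N$ twisted colors. Call a vertex marked if it carries this difference. A graph with $v$ marked vertices is a polynomial in $N$ of degree at most $v$.

Since $X_0=0$, $X_1$ and $X_2$ are known, we need only the terms cubic or quartic in $N$. Let $C_3(w)$ be the third twisted cumulant integrated over one of its points. Appendix B gives
$$\begin{gathered}\int_w\Delta_c=-2\ln2,\qquad\int_wC_3=0,\qquad b_1\equiv\int_wC_3\Delta_c=\ln2-2\ln^22,\\b_2\equiv\int_w\!\int_{w'}\Delta_c(w)\Delta_c(w')\Delta_c(w+w')=\tfrac32\ln2-3\ln^22 .\end{gathered}\tag{21}$$
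The fully marked graphs with at least three vertices and at most three edges contribute to $-X_N$ as follows.

| Graph | Contribution |
|---|---|
| Chain of two edges | $-\frac14\ln2\;N(N-1)^2\lambda^2$ |
| Chain of three edges | $\frac12\ln^22\;N(N-1)^3\lambda^3$ |
| Star with three edges | $0$ |
| Double edge with a pendant edge | $\frac14b_1\,N(N-1)^2\lambda^3$ |
| Triangle | $\frac16b_2\,N(N-1)(N-2)\lambda^3$ |

The only other graph with three marked vertices is the three-edge chain with one unmarked inner vertex. By Eq. (19) it is proportional to $N(N-1)$ and is not needed. Define
$$b=\frac{b_1}4+\frac{b_2}6=\frac{\ln2}2-\ln^22 .\tag{22}$$
Summing the table and fixing the quadratic remainder at $N=0,1,2$, we obtain
$$\begin{aligned}X_N={}&\frac N8-\frac{N(N-1)}8\big(1-e^{-\lambda}\big)\\&+N(N-1)(N-2)\Big[\frac{\ln2}4\lambda^2-\Big(\frac N2\ln^22+b\Big)\lambda^3\Big]+O(\lambda^4).\end{aligned}\tag{23}$$
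Inserting Eq. (11) gives Eq. (1).

The derivative of Eq. (1) at $N=0$ gives the exponent of the typical correlation function $\exp\overline{\ln G}$:
$$\eta_{\rm typ}=\frac14+\frac\delta8+\frac{4\ln2-1}{16}\delta^2+\frac{1-12\ln2+16\ln^22}{32}\delta^3+O(\delta^4).\tag{24}$$

## VI. Conclusions

We have obtained the three-loop flow of the 2D Ising model with Gaussian LR correlated disorder, the multifractal spectrum through $\delta^3$, and $\eta$ through $\delta^5$. Through third order, one or two replicas have the spin exponents of an AT model with $K=2/(4-a)$. This explains why the averaged correlation function stays so close to the pure one, although the typical one changes at first order.

Our result contradicts the cubic term of Ref. [10], and there is a separate reason to doubt that term. Equation (4.8) of the arXiv version gives the shift of the Potts spin dimension as
$$-\tfrac1{32}\,\epsilon_{LR}(\epsilon_{LR}-\epsilon_{SR})(4\epsilon_{LR}+\xi^2\epsilon_{SR}),$$
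where $\epsilon_{LR}$ and $\epsilon_{SR}$ are the eigenvalues of the two disorder couplings and $\xi$ is a constant. The LR and short-range FPs merge at $\epsilon_{LR}=\epsilon_{SR}/2$. There the formula gives $(2+\xi^2)\epsilon_{SR}^3/128$, whereas the short-range value, Eq. (4.7) of that paper, is $\xi^2\epsilon_{SR}^3/128$. The mismatch comes from the $\xi$-independent term, which is the only one that survives for the Ising model.

The available simulations do not test Eq. (2) directly. At $a=1.5$, Eq. (18) gives $\eta/2\approx0.1245$. Reference [8] estimates $0.123$, close to the cubic formula, and the effective exponents of Ref. [10] lie between $0.120$ and $0.125$. Those simulations use non-Gaussian disorder, and the fourth cumulant enters at the same order as our leading correction. For example, at finite $M$ Eq. (17) multiplies the $\delta^4$ term by $1-1/M$. The larger effects in Eqs. (20) and (24) should be easier to measure.

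Finally, the three-loop series shows no loss of stability, but it is not controlled at $\delta\sim1$. It cannot exclude the crossover to infinite disorder that simulations place near $a\approx0.75$ [8,9]. Locating that crossover analytically remains open.

## Appendix A: The coefficient $A_5$

Couple a single color, labeled 1, to the Gaussian bath and work to first order in $Y=h^2\propto e^{\delta l}$. Add two probe colors $P$ and $P'$. Each is coupled infinitesimally, with strength $p$ to color 1 and $q/\sqrt{2M}$ to every bath color. Let $\mathcal R(k)$ be the momentum-space kernel of the induced interaction $\varepsilon_P\varepsilon_{P'}$.

In terms of the couplings at $l=-\ln k+\text{const}$,
$$\mathcal R=(\Lambda+c_2\Lambda^2+c_3\Lambda^3)_{PP'}+O(\Lambda^4).$$
We choose the constant so that $c_2=0$. Chain graphs form a geometric series in the free bubble $l+\text{const}$, so they obey the matrix equation $d\mathcal R/dl=\mathcal R^2$. Since $B_1=A_1=0$, this forces $c_3=0$. Hence $d\mathcal R/dl=\beta_{PP'}$ through fourth order.

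Equation (6) now gives
$$\begin{gathered}\frac{dq}{dl}=\kappa q+hp,\qquad\frac{dp}{dl}=(1+A_5z^2)hq-\frac Y2p,\\\frac{d\mathcal R}{dl}=(1+A_5Y)p^2+(1+A_5z^2)q^2 .\end{gathered}$$
Normalize $p=1$ at $Y=0$ and set $\hat Y=(1+A_5z^2)Y$. The solution is $q=hl$ and $p=1+\hat Y(l/\delta-1/\delta^2)-Y/2\delta$. An integration constant in $q$ would only shift the explicit $l$. Thus
$$\frac{d\mathcal R}{dl}=1+\hat Y\Big[l^2+\frac{2l}\delta-\frac2{\delta^2}-\frac1\delta+A_5+O(\delta)\Big].\tag{A1}$$

Direct perturbation theory gives $\mathcal R=l+\text{const}+g(k)[l^2+I(\delta)]$, where $g\propto e^{\delta l}$ is the bath kernel. The term $l^2$ is the reducible one, and
$$I=\frac12\int_{x_1}\!\int_{x_2}|x_{12}|^{\delta-2}\langle\varepsilon(0)\varepsilon(1)\varepsilon(x_1)\varepsilon(x_2)\rangle_c .$$
Comparison with Eq. (A1) shows that $A_5$ is the constant term of $I$.

The four-point function is the squared modulus of a Pfaffian, and its cumulant consists of the cross terms. In complex coordinates, $I=2\Sigma(0,1)/(\bar 0-\bar 1)+V=-2\Sigma(0,1)+V$, where
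$$\Sigma(x,x')=-\int_{x_1}\!\int_{x_2}\frac{|x_{12}|^{\delta-2}}{\bar x_{12}(x-x_1)(x'-x_2)},\qquad V=-\int_{x_1}\!\int_{x_2}\frac{|x_{12}|^{\delta-2}}{x_1(x_2-1)\,\bar x_2(\bar x_1-1)} .$$
Applying $\bar\partial_x\bar\partial_{x'}$ to $\Sigma$ and using scaling gives
$$\Sigma(x,x')=\frac{|x-x'|^\delta}{\delta(\delta-2)(x-x')} .$$

In $V$ we integrate over $x_2$ at fixed $y=x_{12}$, using partial fractions and $\int_x[(x-c)(\bar x-\bar c')]^{-1}=\text{const}-\ln|c-c'|$. The result is $2\ln|y|/[(1+y)(\bar y-1)]$. Its angular average at $|y|=r$ is $2|\ln r|/(1+r^2)$, so
$$V=-2\int_0^\infty\frac{r^{\delta-1}|\ln r|}{1+r^2}\,dr=-\frac2{\delta^2}+O(\delta).$$
Therefore $I=-2/\delta^2-1/\delta-\frac12+O(\delta)$. Both poles match Eq. (A1), and $A_5=-\frac12$.

## Appendix B: Integrals on the cylinder

The standard Fourier transform of a conformal two-point function, continued analytically in $K$, is
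$$F_K(\omega,m)=\int_we^{i\omega\tau+im\theta}\rho^K=\frac{\Gamma(1-K)}{2\Gamma(K)}\left|\frac{\Gamma\big(\frac{K+|m|+i\omega}2\big)}{\Gamma\big(\frac{2-K+|m|+i\omega}2\big)}\right|^2 .$$
It satisfies $F_{K+1}(0,1)=-\frac14F_K(0,0)$. With $K=1-\kappa$ we get
$$J=\tfrac14F_K(0,0)+F_{K+1}(0,1)-F_{K+1}(0,0)=-F_{2-\kappa}(0,0)=\frac{\kappa\,[1+O(\kappa^3)]}{8(1-\kappa)^2}.\tag{B1}$$

Let $\psi$ denote the digamma function in this appendix. Set $\zeta=(1+|m|+i\omega)/2$, $\Pi=\psi(1)-\operatorname{Re}\psi(\zeta)$ and $\Psi=\operatorname{Re}\psi''(\zeta)$. The additive constant in $\Pi$ fixes the scale at which the couplings of Sec. V are evaluated. Then
$$F_{1-\kappa}=\frac1{2\kappa}+\Pi+\kappa\Pi^2+\kappa^2\Big(\frac23\Pi^3-\frac\Psi{24}+\text{const}\Big)+O(\kappa^3).\tag{B2}$$
Constants are contact terms. They do not contribute to $\{\cdot\}$, because the angular average of $\Delta$ vanishes at $w\to0$. Comparing Eqs. (B1) and (B2) gives $\{\Pi\}=0$, $\{\Pi^2\}=\frac18$ and $\frac23\{\Pi^3\}-\frac1{24}\{\Psi\}=\frac14$.

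From $\rho=\sum_m\sum_{j\ge0}e^{im\theta-(2j+1+|m|)|\tau|}$ one finds that $\Psi$ is the transform of $-4\tau^2\rho$. The $\theta$-average of $\rho\Delta$ is $\frac14\sum_{j\ge1}(-1)^{j+1}j^2e^{-j|\tau|}$. Hence $\{\Psi\}=-4\ln2$, which completes Eq. (14).

For Eq. (21), expand $\Delta_c=\sum_mf_m(\tau)e^{im\theta}$, where
$$f_0=-\frac1{1+e^{|\tau|}},\qquad f_{m\ne0}=\frac12\tanh\frac{|\tau|}2\;e^{-|m\tau|}.$$
Integrating $f_0$ gives $\int_w\Delta_c=-2\ln2$.

The twisted three-point function is $\frac12|S_{12}+S_{23}+S_{31}|^2$. Its cumulant is $\frac14+\operatorname{Re}(S_{12}\bar S_{23}+S_{23}\bar S_{31}+S_{31}\bar S_{12})$. We integrate over the third point, using that $S$ is odd and equals $\frac12+\sum_{j\ge1}e^{-jw}$ for $\tau>0$:
$$C_3=-\tau\operatorname{Re}S-\frac12\ln\rho=-\sum_{j\ge1}\Big(|\tau|+\frac1j\Big)e^{-j|\tau|}\cos j\theta .$$
There is no $\theta$-independent mode, so $\int_wC_3=0$. Next,
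$$\begin{aligned}b_1&=-\int_0^\infty\tanh\frac\tau2\Big[\frac\tau{e^{2\tau}-1}-\ln(1-e^{-2\tau})\Big]d\tau\\&=-\Big(\frac{\pi^2}{12}-\ln2\Big)-\Big(2\ln^22-\frac{\pi^2}{12}\Big).\end{aligned}$$
Finally, $b_2=6\sum_m\int_0^\infty\!\int_0^\infty f_m(\tau)f_m(\tau')f_m(\tau+\tau')\,d\tau\,d\tau'$. Summing over $m$ and setting $x=e^{-\tau}$, $y=e^{-\tau'}$ gives
$$\begin{aligned}b_2&=-\int_0^1\!\!\int_0^1\Big[\frac{3xy}{(1+x)(1+y)(1+xy)}+\frac{3xy}{2(1+xy)^2}\Big]dx\,dy\\&=-3\Big(\ln^22-\frac{\pi^2}{24}\Big)-\frac32\Big(\frac{\pi^2}{12}-\ln2\Big).\end{aligned}$$

## Appendix C: Checks with four colors

Four colors with equal couplings $\lambda$ split into two identical decoupled $SU(2)$ models [16]. Twisting an odd number of colors exchanges the two copies, which leaves a single copy on a circle of twice the length. Twisting all four puts one copy in its spin-$\frac12$ sector. Therefore
$$E_1(l)=\tfrac14E_0(l+\ln2),\qquad E_3(l)=\tfrac12\big[E_4-\tfrac12E_0\big](l+\ln2),\tag{C1}$$
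with $d\lambda/dl=2\lambda^2-2\lambda^3+\dots$. Neither identity was used above.

*First identity.* Write $[f]=\sum_m\int f\,d\omega/2\pi$, with the bulk term removed. A ring of length $j$ contributes $-[\Pi^j]\operatorname{tr}\Lambda^j/2j$ to $E_0$. We have $[\Pi F_{1-\kappa}]=-J$. Also $\int_w\tau^2\rho^{2-\kappa}=\frac1{4\kappa}+\frac12+O(\kappa)$, whose finite part gives $[\Pi\Psi]=-2$. Equation (B2) then yields $[\Pi^3]=-\frac18$ and $[\Pi^4]=-\frac12$.

A color weakly attached to an AT pair shifts $E_0$ by $h^2J/2$, and $E_0$ is constant along the AT line. These two facts fix the remaining quartic terms. For $n$ colors,
$$E_0=-\frac n{24}+\frac{\operatorname{tr}\Lambda^3}{48}+\frac{\operatorname{tr}\Lambda^4}{16}-\frac5{64}\sum_id_i^2+\frac1{64}\sum_{i,j}\Lambda_{ij}^4+O(\Lambda^5).$$
For four equally coupled colors this is $-\frac16+\frac12\lambda^3+\frac{21}8\lambda^4$. The first identity in (C1) then predicts
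$$E_1-E_0=\frac18-\frac38\lambda^3+\Big(\frac34\ln2-\frac{63}{32}\Big)\lambda^4 .$$
Equation (15) gives $\frac18+6u_0\lambda^3+(21u_1+9u_2+9u_3+3u_4)\lambda^4$, which is the same.

*Second identity.* For four colors, the graphs of Sec. V C, together with chains through an untwisted vertex of weight $\Pi(0,0)=2\ln2$, give
$$\begin{aligned}E_N-E_0={}&N(E_1-E_0)+N(N-1)\Big\{-\frac\lambda8+\Big[\frac1{16}+\frac{N-4}4\ln2\Big]\lambda^2\\&\qquad-\Big[\frac{N^2-6N}2\ln^22+Nb+c\Big]\lambda^3\Big\}+O(\lambda^4),\end{aligned}$$
where $c$ does not depend on $N$. The second identity in (C1) holds through order $\lambda^2$. At order $\lambda^3$ the constant $c$ cancels, and the identity reduces to $b=\frac12\ln2-\ln^22$. This is Eq. (22).

## References

1. Vik. S. Dotsenko and Vl. S. Dotsenko, Adv. Phys. **32**, 129 (1983).
2. R. Shankar, Phys. Rev. Lett. **58**, 2466 (1987).
3. A. W. W. Ludwig, Nucl. Phys. B **330**, 639 (1990).
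4. A. Weinrib and B. I. Halperin, Phys. Rev. B **27**, 413 (1983).
5. J. Honkonen and M. Yu. Nalimov, J. Phys. A **22**, 751 (1989).
6. M. A. Rajabpour and R. Sepehrinia, J. Stat. Phys. **130**, 815 (2008).
7. M. Dudka, A. A. Fedorenko, V. Blavatska and Yu. Holovatch, Phys. Rev. B **93**, 224422 (2016); arXiv:1602.07229.
8. F. Chippari, M. Picco and R. Santachiara, J. Stat. Mech. (2023) 043301; arXiv:2301.13727.
9. F. Chippari, M. Picco and R. Santachiara, SciPost Phys. **15**, 135 (2023); arXiv:2306.01887.
10. I. Lecce, M. Picco and R. Santachiara, Phys. Rev. E **110**, 064154 (2024). Formulas are quoted from arXiv:2407.13456 (July 2024).
11. M.-A. Lewis, Europhys. Lett. **43**, 189 (1998); **47**, 129 (1999).
12. L. P. Kadanoff and A. C. Brown, Ann. Phys. (N.Y.) **121**, 318 (1979).
13. C. Chatelain, Phys. Rev. E **89**, 032105 (2014).
14. J. A. Gracey, Nucl. Phys. B **341**, 403 (1990); **367**, 657 (1991); C. Luperini and P. Rossi, Ann. Phys. (N.Y.) **212**, 371 (1991).
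15. J. L. Cardy, J. Phys. A **17**, L385 (1984).
16. E. Witten, Nucl. Phys. B **142**, 285 (1978).
17. Z. Bajnok, C. Dunning, L. Palla, G. Takács and F. Wágner, Nucl. Phys. B **679**, 521 (2004); arXiv:hep-th/0309120.
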